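# Cylinder diagrams in orbit closures without rel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M$ be an orbit closure of translation surfaces of rank $r\ge2$ with no rel. We show that, for a cylinder diagram in $\mathcal M$ whose cylinders are all $\mathcal M$-parallel, the polytope of admissible saddle connection lengths is built from points by products and joins. In particular it has at most $4r-4$ facets, whatever the genus. This is a partial result toward the question of whether orbit closures of rank at least three are loci of covers, which we do not settle.

## 1. Introduction

### 1.1. Review of Mirzakhani's conjecture

Let $(X,\omega)$ be a translation surface of genus $g$, and let $\Sigma$ be its set of zeros and marked points. By [EMM15, Fi16], its $\mathrm{GL}_2^+(\mathbb R)$-orbit closure $\mathcal M$ is an algebraic variety, cut out in period coordinates by real linear equations. Such a variety is called an *invariant subvariety*.

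Let $T\subset H^1(X,\Sigma;\mathbb R)$ be the real tangent space of $\mathcal M$, and let $p$ be the projection to absolute cohomology. The *rank* of $\mathcal M$ is $\frac12\dim p(T)$. We say $\mathcal M$ has *no rel* if $p$ is injective on $T$. This holds for every invariant subvariety of a minimal stratum $\mathcal H(2g-2)$.

Mirzakhani conjectured that invariant subvarieties of rank at least two all come from strata of Abelian or quadratic differentials by covering constructions. The rank two examples of [MMW17, EMMW20] disproved this, leaving the following question.

**Question 1.1** (Apisa–Wright, [AW23, §1]). Is every invariant subvariety of rank at least three a full locus of covers?

The answer is positive in hyperelliptic components [Ap18], in rank $g$ [MW18], and more generally in rank at least $g/2+1$ [AW23]. Recently, Jia [Ji26] proved the analogous statement for totally geodesic submanifolds of Teichmüller space. Yang [Ya26] showed that invariant subvarieties of principal strata with no rel have rank one.

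Each of these results restricts the stratum, the ratio of rank to genus, or the type of subvariety. We assume only that there is no rel. We do not answer Question 1.1 under this assumption. We prove instead that the polytopes attached to certain cylinder diagrams have a rigid shape, with complexity bounded in terms of the rank alone.

### 1.2. Length polytopes

Two cylinders are *$\mathcal M$-parallel* if their core curves define proportional functionals on $T$.

**Definition 1.2.** A surface $(X,\omega)\in\mathcal M$ is a *one-class surface* if it is horizontally periodic and its horizontal cylinders are all $\mathcal M$-parallel. Let $E$ be its set of horizontal saddle connections, oriented from left to right. Write $h_C$ and $\gamma_C$ for the height and core curve of a horizontal cylinder $C$, and define the area functional
$$c(v)=\sum_C h_C\,v(\gamma_C),\qquad v\in T.$$
The *length polytope* is
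$$P=\{(v(e))_{e\in E}\;:\;v\in T,\ c(v)=1,\ v(e)\ge0\text{ for all }e\in E\}.$$

So $P$ records the ways to vary the horizontal lengths inside $\mathcal M$, at unit area, while keeping the heights and the cylinder diagram. Every equivalence class of $\mathcal M$-parallel cylinders gives rise to a one-class surface, by Lemma 2.4.

**Theorem 1.3.** *Let $\mathcal M$ be an invariant subvariety of rank $r\ge2$ with no rel. The length polytope of any one-class surface in $\mathcal M$ has dimension $2r-2$, and is affinely isomorphic to the polytope of unit flows on a two-terminal series–parallel network. Equivalently, it is obtained from points by repeatedly taking products and joins.*

We prove this in §4.2. The evident bound on the number of facets of $P$ is $|E|=2g-2+|\Sigma|$. Theorem 1.3 removes the dependence on the genus.

**Corollary 1.4.** *In the setting of Theorem 1.3:*

1. *$P$ has at most $4r-4$ facets.*
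2. *For fixed $r$, only finitely many polytopes $P$ occur up to affine isomorphism, over all genera and all fields of definition.*
3. *If $r=2$, then $P$ is a triangle or a parallelogram.*

**Remark 1.5.** For a one-cylinder surface in $\mathcal H(2g-2)$, the polytope $P$ is a simplex. For a one-cylinder surface in a stratum of quadratic differentials, the only constraint is that the two sides of the cylinder have equal length. Then $P$ is a product of two simplices, joined with a third simplex if some saddle connection lies on both sides. So both operations in Theorem 1.3 occur.

**Remark 1.6.** Some hypothesis is needed. Let $\ell_1,\dots,\ell_N$ be the facet functionals of the cone over any rational polytope. Consider tori with $N$ marked points along a closed curve, such that the periods of the $N$ arcs satisfy the linear relations among the $\ell_i$. These relations are rational, so they define an invariant subvariety of rank one. Its length polytope has the combinatorial type we started with.

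### 1.3. Cylinders with independent boundary

Theorem 1.3 follows from a statement about individual cylinders. Let $S\subset T^*$ contain one functional for each facet of $P$, chosen to be a positive multiple of a saddle connection vanishing on that facet. For $s\in S$, let $Z_s\subset E$ be the set of all saddle connections vanishing on the facet.

**Theorem 1.7.** *In the setting of Theorem 1.3, let $I\subset S$ be a subset whose linear span contains $c$. Then there is a horizontal cylinder whose top boundary consists entirely of saddle connections in $\bigcup_{s\in I}Z_s$. In particular, $c$ is a nonnegative linear combination of the elements of $I$.*

We prove this in §3.2. The idea is that the symplectic dual of $s$ has no periods on curves avoiding $Z_s$, while the symplectic dual of $c$ is positive on every closed curve that travels upward.

Taking $I$ to be a basis, we find a cylinder whose top boundary involves at most $2r-1$ classes of $\mathcal M$-parallel saddle connections, and these classes are linearly independent. We also obtain a second bound on the number of facets.

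**Corollary 1.8.** *If the one-class surface has $d$ horizontal cylinders, then $P$ has at most $2r-2+d$ facets.*

### 1.4. Overview

In §2 we recall the results we use and establish the basic properties of length polytopes. In §3 we collapse a facet and prove Theorem 1.7. In §4 we show that its positivity conclusion forces a series–parallel structure, and deduce the remaining statements.

## 2. Background and notation

Surfaces in $\mathcal M$ are connected, although surfaces in its boundary need not be. Where $\mathcal M$ crosses itself, we fix a branch.

### 2.1. Cylinder deformations and the boundary

We write $\langle u,v\rangle$ for the cup product of $p(u)$ and $p(v)$. By [AEM17], $p(T)$ is symplectic.

**Notation 2.1.** Suppose $\mathcal M$ has no rel, so that $\langle\cdot,\cdot\rangle$ is nondegenerate on $T$. For $f\in T^*$, let $w_f\in T$ be the unique class satisfying
$$\langle v,w_f\rangle=f(v)\quad\text{for all }v\in T.$$
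The map $f\mapsto w_f$ is linear. On a horizontally periodic surface, $c(v)=\langle v,\operatorname{Im}\omega\rangle$, and hence
$$w_c=\operatorname{Im}\omega. \tag{2.1}$$

**Theorem 2.2** ([Wr15]). *Let $\mathbf C$ be an equivalence class of $\mathcal M$-parallel horizontal cylinders on a surface in $\mathcal M$. Multiplying the heights of all cylinders in $\mathbf C$ by the same positive number gives a surface in $\mathcal M$.*

Next, suppose a path in $\mathcal M$ converges to a finite area surface $(Y,\omega_Y)$ in the WYSIWYG partial compactification [MW17, CW21]. Let $\Sigma_Y$ be the marked set of $Y$. The collapse map identifies $H^1(Y,\Sigma_Y)$ with the subspace of $H^1(X,\Sigma)$ annihilating the vanishing cycles.

**Theorem 2.3.** *With this identification, the following hold.*

1. *The subspace $T_Y=T\cap H^1(Y,\Sigma_Y;\mathbb R)$ is the real tangent space at $(Y,\omega_Y)$ to a branch of an invariant subvariety of possibly disconnected surfaces* ([MW17], [CW21, Theorem 1.2 and §7]).
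2. *The image of $T_Y$ in $H^1(Y;\mathbb R)$ is symplectic* ([AW23, Corollary 3.5]).
3. *The cup product form on $H^1(Y,\Sigma_Y)$ is the restriction of the one on $H^1(X,\Sigma)$* ([AW23, Lemma 3.6]).

### 2.2. One-class surfaces

The following standard construction shows that one-class surfaces are plentiful. It is not needed for the proofs of the main results.

**Lemma 2.4.** *Let $\mathbf C$ be an equivalence class of cylinders on a surface in $\mathcal M$. Then $\mathcal M$ contains a one-class surface whose horizontal cylinders are isometric to those of $\mathbf C$.*

*Proof.* Rotate so that $\mathbf C$ is horizontal, and then shear horizontally so that there are no vertical saddle connections. The vertical flow is minimal, so the complement of $\mathbf C$ is a finite union of vertical rectangles running from $\mathbf C$ to $\mathbf C$. By Theorem 2.2 and the $\mathrm{GL}_2^+(\mathbb R)$-action, we may multiply their heights by any $t>0$, keep $\mathbf C$ fixed, and stay in $\mathcal M$.

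As $t\to0$, each component of a vertical leaf in the complement of $\mathbf C$ contracts to a point. Such a component is a segment or a star, and it contains at most one point of $\Sigma$. So the limit lies in the same stratum, and hence in $\mathcal M$. It is filled by the cylinders of $\mathbf C$. ∎

From now on, $\mathcal M$ has rank $r\ge2$ and no rel, and $(X,\omega)\in\mathcal M$ is a one-class surface. We regard saddle connections and closed curves as elements of $T^*$. Let
$$V=\{f\in T^*:f(\operatorname{Im}\omega)=0\},$$
which has dimension $2r-1$.

**Lemma 2.5.**

1. *For each horizontal cylinder $C$, we have $\gamma_C=\kappa_Cc$ in $T^*$, with $\kappa_C>0$.*
2. *$P$ is a compact polytope of dimension $2r-2$.*
3. *Every $e\in Z_s$ is a positive multiple of $s$.*
4. *$S$ spans $V$ and lies in an open half-space, and $c=\sum_{s\in S}a_ss$ for some $a_s>0$.*

*Proof.* The core curves are proportional on $T$ and positive on $\operatorname{Re}\omega$. This gives (1).

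We claim that $E$ spans $V$. Suppose $v\in T$ vanishes on $E$. The complement of the horizontal saddle connections is the union of the open cylinders, so $p(v)$ is Poincaré dual to a combination of core curves. By (1), the functional $\langle\cdot,v\rangle$ is a multiple of $c$. By (2.1), $v$ is a multiple of $\operatorname{Im}\omega$. This proves the claim.

Therefore
$$K=\{v\in V^*:v(e)\ge0\text{ for all }e\in E\}$$
is a pointed cone. It has full dimension, since every $e$ is positive on $\operatorname{Re}\omega$. If $h(e)$ is the height of the cylinder below $e$, then
$$c=\sum_{e\in E}h(e)\,e. \tag{2.2}$$
So $c$ is positive on $K\setminus\{0\}$, and $P$ is the compact slice $K\cap\{c=1\}$. This gives (2).

A functional that is nonnegative on $K$ and vanishes on a facet is a nonnegative multiple of the corresponding facet functional. This gives (3).

Finally, each $e\in E$ is a nonnegative combination of elements of $S$, and each $s\in S$ is a positive multiple of some $e\in E$. Part (4) now follows from (2.2), since every $s$ is positive on $\operatorname{Re}\omega$. ∎

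## 3. Collapsing a facet

In this section we prove Theorem 1.7. The use of Theorem 2.3 in a degeneration that lowers the rank follows [AW23, §3]. The directed graph of adjacent cylinders, implicit in §3.2, also appears in [MW18].

### 3.1. The support of a symplectic dual

**Proposition 3.1.** *Let $s\in S$, and let $\delta$ be a closed curve in $X\setminus\Sigma$ disjoint from the saddle connections in $Z_s$. Then $w_s(\delta)=0$.*

*Proof.* Choose $v\in T$ representing a point in the relative interior of the facet defined by $s$. Then $v(e)=0$ for $e\in Z_s$, and $v(e)>0$ for all other $e\in E$. By Lemma 2.5(1), $v(\gamma_C)>0$ for every $C$.

Cut each horizontal cylinder along a saddle connection that crosses it, so that $X$ is glued from parallelograms. For $0\le t\le1$, give their edges the periods
$$(1-t)\operatorname{Re}\omega+tv+i\operatorname{Im}\omega.$$
For $t<1$, all horizontal edges have positive length, so these polygons define a path in the stratum. The path is linear in period coordinates and tangent to $T$, so it lies in $\mathcal M$.

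At $t=1$, each parallelogram still has positive width and height, and exactly the edges in $Z_s$ have collapsed. The path therefore converges in the WYSIWYG partial compactification to the finite area surface $(Y,\omega_Y)$ glued from the limiting polygons. Write $Z\subset X$ for the union of the saddle connections in $Z_s$. The collapse map contracts the components of $Z$, and gives identifications
$$Y\setminus\Sigma_Y\cong X\setminus(\Sigma\cup Z),\qquad H^1(Y,\Sigma_Y)\cong H^1(X,\Sigma\cup Z).$$
In particular, the vanishing cycles are spanned by $Z_s$. By Theorem 2.3(1) and Lemma 2.5(3),
$$T_Y=\ker(s:T\to\mathbb R).$$

Since $s(w_s)=\langle w_s,w_s\rangle=0$, the class $w_s$ lies in $T_Y$. Moreover, $\langle u,w_s\rangle=s(u)=0$ for every $u\in T_Y$. By Theorem 2.3(3), these pairings also vanish when computed on $Y$. By Theorem 2.3(2), the image of $w_s$ in $H^1(Y;\mathbb R)$ is zero.

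The curve $\delta$ is identified with a closed curve on $Y$, so $w_s(\delta)=0$. ∎

### 3.2. Upward curves

*Proof of Theorem 1.7.* Write $c=\sum_{s\in I}a_ss$ with $a_s\in\mathbb R$, and put $Z_I=\bigcup_{s\in I}Z_s$. By (2.1),
$$\operatorname{Im}\omega=\sum_{s\in I}a_sw_s. \tag{3.1}$$

Suppose every horizontal cylinder has a saddle connection outside $Z_I$ on its top boundary. Starting in any cylinder, pass repeatedly through such a saddle connection into the cylinder above it. There are finitely many cylinders, so we obtain cylinders $C_1,\dots,C_k$ and saddle connections $e_1,\dots,e_k\notin Z_I$, with $e_j$ on the top of $C_j$ and the bottom of $C_{j+1}$. Here indices are taken modulo $k$.

Join the midpoint of $e_{j-1}$ to the midpoint of $e_j$ by an arc crossing $C_j$. These arcs form a closed curve $\delta\subset X\setminus\Sigma$ disjoint from $Z_I$. By Proposition 3.1, the right side of (3.1) vanishes on $\delta$. On the other hand,
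$$\operatorname{Im}\omega(\delta)=h_{C_1}+\dots+h_{C_k}>0,$$
a contradiction.

So some cylinder $C$ has its entire top boundary in $Z_I$. By Lemma 2.5(1),
$$\kappa_Cc=\gamma_C=\sum_{e\text{ on the top of }C}e.$$
By Lemma 2.5(3), each summand is a positive multiple of an element of $I$. This proves the last assertion. ∎

## 4. Series–parallel structure

It remains to see what Theorem 1.7 says about the configuration $S$. This is linear algebra, and it is a version of Duffin's characterization of series–parallel networks by the directions of their currents [Du65].

### 4.1. Vector configurations with positive expansions

A *two-terminal series–parallel network* is a directed graph obtained from a single edge, running from a source to a sink, by repeatedly subdividing and doubling edges. Equivalently, it is built from single edges by series and parallel composition.

A *flow* is a real function on the edges that is conserved at every vertex other than the terminals. Its *value* is the net flow out of the source. The *polytope of unit flows* consists of the nonnegative flows of value $1$.

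We use two facts about Crapo's invariant $\beta(M)$ of a matroid $M$.

**(A)** ([Za75].) Let $f_0,\dots,f_N$ be nonzero linear functionals spanning the dual of a real vector space, and let $M$ be their matroid. Then $\beta(M)$ is the number of bounded components of $\{f_0=1\}\setminus\bigcup_{i\ge1}\{f_i=0\}$.

**(B)** ([Br71].) If $M$ has at least two elements and $\beta(M)=1$, then $M$ is series–parallel. That is, for any chosen element, $M$ is the cycle matroid of a two-terminal series–parallel network together with one extra edge joining the terminals, and the extra edge is the chosen element.

**Proposition 4.1.** *Let $S$ be a finite family of vectors spanning a real vector space $V\ne0$ and lying in an open half-space. Let $c$ be a combination of all members of $S$ with positive coefficients. Assume that*

$(*)$ *whenever $c$ lies in the span of a subfamily $I\subset S$, it is a nonnegative combination of the members of $I$.*

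*Then, after rescaling the members of $S$ by positive numbers, $V^*$ is isomorphic to the space of flows on a two-terminal series–parallel network with edge set $S$. Under this isomorphism, $s\in S$ is the flow through the corresponding edge and $c$ is the value.*

*Proof.* We induct on $|S|$. If $|S|=1$, the network is a single edge. Assume $|S|\ge2$.

We first count bounded regions. Let
$$A=\Big\{a\in\mathbb R^S:\sum_{s\in S}a_ss=c\Big\}.$$
No coordinate vanishes identically on $A$, since $A$ contains a strictly positive point. The region where all coordinates are positive is bounded, since $S$ lies in an open half-space.

We claim this is the only bounded component of $A\setminus\bigcup_s\{a_s=0\}$. A vertex of the arrangement is determined by its vanishing coordinates, so its support is linearly independent. It is therefore the unique expansion of $c$ on that support, and by $(*)$ it is nonnegative. The closure of any bounded region is the convex hull of vertices, so it lies in the nonnegative orthant. This proves the claim.

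Let $M$ be the matroid of the family $S\sqcup\{c\}$. Its dual $M^*$ is represented by the coordinate functionals on the space of relations
$$\Big\{(a_0,a):\sum_{s\in S}a_ss=a_0c\Big\},$$
and $A$ is the slice $a_0=1$. By (A), $\beta(M^*)=1$. Apply (B) with chosen element $c$. The last subdivision or doubling in the construction of the resulting network produces two elements $s,t\in S$ that form a circuit or a cocircuit of $M^*$. Hence they form a cocircuit or a circuit of $M$.

Suppose $\{s,t\}$ is a circuit of $M$. Then $s$ and $t$ are proportional, with positive ratio, so we may rescale to make them equal. The family $S\setminus\{t\}$ satisfies the same hypotheses. Take the network given by induction and subdivide its edge $s$.

Suppose instead that $\{s,t\}$ is a cocircuit of $M$. Then $c$ and the other members of $S$ span a hyperplane $H\subset V$ containing neither $s$ nor $t$. Rescale $s$ and $t$ so that both have coefficient $1$ in some strictly positive expansion of $c$. Then $u=s+t$ lies in $H$.

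The family $S'=(S\setminus\{s,t\})\sqcup\{u\}$ spans $H$ and lies in an open half-space, and $c$ is a strictly positive combination of its members. It also satisfies $(*)$. This is immediate for subfamilies not containing $u$. If $c$ is in the span of $I\sqcup\{u\}$, then it is a nonnegative combination of $I\sqcup\{s,t\}$. Reducing modulo $H$ shows that the coefficients of $s$ and $t$ are equal, so this is a nonnegative combination of $I\sqcup\{u\}$.

By induction, $H^*$ is the flow space of a network with edge set $S'$. If $u$ is rescaled in this step, rescale $s$ and $t$ by the same factor. An element of $V^*$ is an element of $H^*$ together with a decomposition of its value on $u$ into values on $s$ and $t$. So doubling the edge $u$ gives the required network. ∎

### 4.2. Proofs of the remaining statements

*Proof of Theorem 1.3.* The dimension of $P$ is given by Lemma 2.5(2). By Lemma 2.5(4) and Theorem 1.7, the triple $(V,S,c)$ satisfies the hypotheses of Proposition 4.1. Hence
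$$P\cong\{v\in V^*:c(v)=1,\ s(v)\ge0\text{ for all }s\in S\}$$
is the polytope of unit flows on a two-terminal series–parallel network.

For a single edge this polytope is a point. A unit flow on a series composition is a pair of unit flows, so series composition gives a product. A unit flow on a parallel composition is a pair of nonnegative flows of values $\lambda$ and $1-\lambda$. The networks are acyclic, so a nonnegative flow of value zero vanishes. Thus parallel composition gives a join. ∎

*Proof of Corollary 1.4.* We show by induction that a polytope of dimension $m\ge1$ built by products and joins has at most $2m$ facets. Taking a product with a point changes nothing. For a product of positive-dimensional polytopes, both the dimensions and the numbers of facets add.

The join of polytopes of dimensions $m_1$ and $m_2$ has dimension $m_1+m_2+1$. The numbers of facets again add, provided a point is counted as having one facet. So the join has at most $(2m_1+1)+(2m_2+1)$ facets, as required. Taking $m=2r-2$ gives (1).

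The same induction shows that there are finitely many such polytopes in each dimension up to affine isomorphism, which gives (2). In dimension two they are the join of a point with a segment and the product of two segments, which gives (3). ∎

*Proof of Corollary 1.8.* Let
$$Q=\Big\{a\in\mathbb R_{\ge0}^S:\sum_{s\in S}a_ss=c\Big\}.$$
By Lemma 2.5(4), this is a compact polytope of dimension $|S|-(2r-1)$. So it has at least $|S|-2r+2$ vertices.

Let $a$ be a vertex, with support $I$. The set $I$ is linearly independent. By Theorem 1.7, there is a cylinder $C$ whose top boundary lies in $\bigcup_{s\in I}Z_s$. Summing along that boundary expresses $c$ as a combination of $I$, and by independence this combination is $a$. The sets $Z_s$ are pairwise disjoint, so $C$ determines $a$.

Distinct vertices therefore give distinct cylinders, and $|S|-2r+2\le d$. ∎
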